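\documentclass[a4paper,11pt,fleqn]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Cov}{\mathbb{C}ov}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\dto}{\stackrel{d}{\to}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[A short proof for Gaussian queues]{A short proof of the light- and heavy-traffic limits for Gaussian queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a fluid queue with service rate $c>0$, whose input is a continuous
centered Gaussian process with stationary increments and variance function
$\sigma^2(\cdot)$. D\k{e}bicki, Kosi\'nski and Mandjes proved that its rescaled
stationary workload converges in $C[0,\infty)$ to the workload of a fractional
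Brownian queue, both as $c\to0$ (heavy traffic) and as $c\to\infty$ (light
traffic). We give one short proof for the two regimes. It rests on a bisection
bound for the supremum of the input and on the maximal ergodic inequality, both
of which are proved in full. The only assumption needed on $\sigma$ is regular
variation, at infinity for heavy traffic and at zero for light traffic.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian processes are a standard model for aggregated network traffic, and
fractional Brownian motion $B_H$ is the best studied example
\cite{Mandjes07,Norros94}. Let $X\equiv\{X(t):t\in\rr\}$ be a centered Gaussian
process with continuous paths, stationary increments, $X(0)=0$ and variance
function $\sigma^2(\cdot)$. When $X$ is offered to a server working at rate
$c>0$, the stationary workload is
\begin{equation}\label{eq:Q}
Q_X^{(c)}(t)=\sup_{-\infty<s\le t}\bigl(X(t)-X(s)-c(t-s)\bigr),\qquad t\ge0.
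\end{equation}
Its law is rarely explicit. Following a tradition started by Kingman
\cite{Kingman61}, one therefore looks for limits in \emph{heavy traffic}
($c\to0$), and likewise in \emph{light traffic} ($c\to\infty$).

D\k{e}bicki and Mandjes \cite{DM04} found the heavy-traffic limit for a class of
integrated stationary inputs. The general result is due to D\k{e}bicki,
Kosi\'nski and Mandjes \cite[Theorems 1 and 2]{DKM}: if $\delta(c)$ solves
$c\delta=\sigma(\delta)$, then under regularity conditions on $\sigma$,
\[
\frac{Q_X^{(c)}(\delta(c)\,\cdot)}{\sigma(\delta(c))}\dto Q_{B_H}^{(1)}(\cdot)
\quad\text{in }C[0,\infty),
\]
where $H$ is the index of regular variation of $\sigma$, at infinity in heavy
traffic and at zero in light traffic. Kriukov, D\k{e}bicki and Mandjes
\cite{KDM} have since extended this to networks.

The difficulty is that the supremum in \eqref{eq:Q} runs over the whole past. In
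\cite{DKM} the past is controlled by showing that the rescaled input converges
in a weighted supremum norm. For heavy traffic this is taken from Dieker
\cite{Dieker05}. For light traffic it is derived from Dudley's entropy bound,
Potter's bounds, and an estimate that joins the behavior of $\sigma$ at zero to
its behavior at infinity. The marginals, the finite-dimensional distributions
and the tightness of the workload are then treated in turn.

\medskip

The proof given here uses none of these tools. Write
$M_Y(h):=\sup_{0\le t\le h}|Y(t)|$. We need two inequalities. The first,
obtained by halving the interval, is $\|M_X(h)\|_p\le K\sigma(h)$ for $h$ near
the relevant end of $(0,\infty)$. The second holds for any continuous input $Y$
with stationary increments and $Y(0)=0$:
\[
\pp\bigl(\text{the times $s<-L$ affect the path of }Q_Y^{(1)}\bigr)
\le\frac{4\,\ee M_Y(L)}{L}.
\]
Thus a single window of length $L$ controls the entire past. For the rescaled
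input the right-hand side is asymptotically at most $4KL^{H-1}$, and the
continuous mapping theorem finishes the proof. The behavior of $\sigma$ at the
opposite end of $(0,\infty)$ never enters, so the assumptions made there in
\cite{DKM} can be dropped.

The ingredients are classical. Bisection is a standard route to maximal moment
inequalities, see Serfling \cite{Serfling70} and M\'oricz
\cite{Moricz76,Moricz94}. The second bound is an application of the maximal
ergodic inequality \cite{YK39}, for which we reproduce Garsia's argument
\cite{Garsia65}. Truncating the time horizon in heavy traffic goes back to
Prokhorov \cite{Prokhorov63}; see Shneer and Wachtel \cite{SW09} for an account.
For random walks, Asmussen \cite[p.~289]{Asmussen03} justifies the truncation
through the backward martingale $S_n/n$, and our Lemma~\ref{lem:past} is a
counterpart of that argument for dependent input. Related results for general
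stationary input are Borovkov's continuity theorems \cite{Borovkov76}, and a
heavy-traffic theorem announced by Glynn and Sigman \cite{GS09} that assumes a
Brownian limit and uniform integrability. The contribution of this note is the
resulting proof of the theorems of \cite{DKM}, with its weaker hypotheses.

Section~\ref{s.prel} fixes notation and recalls the two textbook results that we
use. The theorems are stated in Section~\ref{s.main} and proved in
Section~\ref{s.proofs}.

\section{Preliminaries}\label{s.prel}

Throughout, $X$ is as in the introduction and $\|\xi\|_p:=(\ee|\xi|^p)^{1/p}$. A
process $Y$ with $Y(0)=0$ has stationary increments if $Y(a+\cdot)-Y(a)$ has the
law of $Y$ for every $a\in\rr$. In particular,
\begin{equation}\label{eq:cov}
\Cov(X(s),X(t))=\tfrac12\bigl(\sigma^2(|s|)+\sigma^2(|t|)-\sigma^2(|t-s|)\bigr).
\end{equation}
Fractional Brownian motion $B_H$ is the case $\sigma(t)=|t|^H$. We consider two
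conditions, each of which includes that $\sigma$ is positive near the end in
question:
\begin{itemize}
\item[{\bf RV}$_\infty$:] for some $\alpha\in(0,1)$ and all $t>0$,
$\sigma(tx)/\sigma(x)\to t^\alpha$ as $x\to\infty$;
\item[{\bf RV}$_0$:] for some $\lambda\in(0,1)$ and all $t>0$,
$\sigma(tx)/\sigma(x)\to t^\lambda$ as $x\to0$.
\end{itemize}

\subsection{Spaces of continuous functions}
The spaces $C(\rr)$ and $C[0,\infty)$ carry the topology of uniform convergence
on compact intervals. Weak convergence in them amounts to weak convergence of
the restrictions to each compact interval. For $f\in C(\rr)$ put
\[
w_T(f,\zeta):=\sup\{|f(t)-f(s)|:s,t\in[-T,T],\ |t-s|\le\zeta\}.
\]
We use the usual convergence criterion \cite[Theorem 7.5]{Billingsley99}.

\begin{prop}\label{prop:conv}
Let $Y_n,Y$ be random elements of $C(\rr)$. If the finite-dimensional
distributions of $Y_n$ converge to those of $Y$, and
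\[
\lim_{\zeta\to0}\limsup_{n\to\infty}\pp\bigl(w_T(Y_n,\zeta)\ge\eta\bigr)=0
\quad\text{for all }T,\eta>0,
\]
then $Y_n\dto Y$ in $C(\rr)$.
\end{prop}

We also use Fernique's integrability theorem \cite{Fernique70}, in the following
purely qualitative form.

\begin{prop}\label{prop:fernique}
If $Y$ is a centered Gaussian process with continuous paths on $[0,h]$, then
$\|M_Y(h)\|_p<\infty$ for every $1\le p<\infty$.
\end{prop}

By dominated convergence, this shows in particular that $\sigma$ is continuous.

\subsection{Fluid queues}
For $f\in C(\rr)$, define $Q_f^{(c)}$ as in \eqref{eq:Q}. Then
\begin{equation}\label{eq:rep}
Q_f^{(c)}(t)=f(t)-ct+\sup_{s\le t}\bigl(cs-f(s)\bigr),
\end{equation}
so $Q_f^{(c)}$ is either continuous or identically $+\infty$. In the second case
we replace it by the zero function whenever an element of $C[0,\infty)$ is
required. We shall see that under {\bf RV}$_\infty$, which \cite{DKM} assumes in
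both regimes, this case has probability zero.

For $L>0$, the workload of a queue that starts empty at time $-L$ is
\[
\Phi_L(f)(t):=f(t)-t+\max_{-L\le s\le t}\bigl(s-f(s)\bigr),\qquad t\ge0.
\]
The map $\Phi_L:C(\rr)\to C[0,\infty)$ is continuous, because
\[
\sup_{[0,T]}|\Phi_L(f)-\Phi_L(g)|\le2\sup_{[-L,T]}|f-g|.
\]

\section{Main Results}\label{s.main}

In both regimes the time scale $\delta(c)$ is any positive solution of
\begin{equation}\label{eq:delta}
c\,\delta(c)=\sigma(\delta(c)).
\end{equation}
Solutions exist for small $c$ under {\bf RV}$_\infty$ and for large $c$ under
{\bf RV}$_0$, and, respectively,
\begin{equation}\label{eq:deltalim}
\delta(c)\to\infty\ \text{ as }c\to0,\qquad
\delta(c)\to0\ \text{ as }c\to\infty.
\end{equation}
To see this, write \eqref{eq:delta} as $r(\delta(c))=c$, where
$r(x):=\sigma(x)/x$ is continuous. Comparing consecutive terms gives
$r(2^n)\to0$ under {\bf RV}$_\infty$ and $r(2^{-n})\to\infty$ under
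{\bf RV}$_0$, so solutions exist. Minkowski's inequality gives $r(nx)\le r(x)$
for integers $n\ge1$. Hence $r\ge\min_{[a,2a]}r$ on $(0,a]$ and
$r\le\max_{[a,2a]}r$ on $[a,\infty)$. The maximum is finite for every $a>0$, and
under {\bf RV}$_\infty$ the minimum is positive for large $a$. This yields
\eqref{eq:deltalim}.

\subsection{Heavy-traffic regime}
As $c\to0$, the limit is determined by the behavior of $\sigma$ at infinity.

\begin{theorem}\label{thm:HT}
Under {\bf RV}$_\infty$, the process $Q_X^{(c)}$ is a.s.\ finite for every
$c>0$, and
\[
\frac{Q_X^{(c)}(\delta(c)\,\cdot)}{\sigma(\delta(c))}\dto Q_{B_\alpha}^{(1)}(\cdot)
\quad\text{in }C[0,\infty),\text{ as }c\to0.
\]
\end{theorem}

\begin{rem}
This contains \cite[Theorem 1]{DKM}, which requires in addition that
$\sigma^2(t)|\log t|^{1+\varepsilon}$ has a finite limit at zero for some
$\varepsilon>0$. The network version in \cite{KDM} assumes a power bound on
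$\sigma$ near zero. Here continuity of the paths is enough.
\end{rem}

\subsection{Light-traffic regime}
As $c\to\infty$, the limit is determined by the behavior of $\sigma$ at zero.

\begin{theorem}\label{thm:LT}
Under {\bf RV}$_0$, the probability that $Q_X^{(c)}$ is finite tends to one as
$c\to\infty$, and
\[
\frac{Q_X^{(c)}(\delta(c)\,\cdot)}{\sigma(\delta(c))}\dto Q_{B_\lambda}^{(1)}(\cdot)
\quad\text{in }C[0,\infty),\text{ as }c\to\infty.
\]
\end{theorem}

\begin{rem}
If {\bf RV}$_\infty$ holds as well, then $Q_X^{(c)}$ is a.s.\ finite by
Theorem~\ref{thm:HT}, and we recover \cite[Theorem 2]{DKM}. In \cite{KDM} that
extra condition is relaxed to $\sigma(t)=O(t^\beta)$ at infinity, for some
$\beta<1$. With no condition at infinity the workload can be infinite: take
$X(t)=B_\lambda(t)+tZ$ with an independent standard normal $Z$, and consider the
event $\{Z>c\}$.
\end{rem}

\section{Proofs}\label{s.proofs}

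We first establish the two inequalities described in the introduction, and then
prove the two theorems together. In heavy traffic we assume {\bf RV}$_\infty$
and put $H:=\alpha$. In light traffic we assume {\bf RV}$_0$ and put
$H:=\lambda$. Fix $p>1/H$.

\begin{lem}\label{lem:bisect}
There are $K,h_0\in(0,\infty)$ such that
\[
\|M_X(h)\|_p\le K\sigma(h)\qquad\text{for all }h\in J,
\]
where $J:=[h_0,\infty)$ in heavy traffic and $J:=(0,h_0]$ in light traffic.
\end{lem}

\begin{proof}
At the relevant end, $2^{1/p}\sigma(h/2)/\sigma(h)$ tends to $2^{1/p-H}<1$. So
we can choose $\theta<1$ and $h_0$ such that
\begin{equation}\label{eq:half}
0<2^{1/p}\sigma(h/2)\le\theta\,\sigma(h),\qquad h\in J.
\end{equation}
Let $\kappa$ be the $L^p$ norm of a standard normal variable, and take
$K\ge\kappa/(1-\theta)$. In heavy traffic, take $K$ so large that also
\begin{equation}\label{eq:base}
\|M_X(h)\|_p\le K\sigma(h),\qquad h\in[h_0/2,h_0].
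\end{equation}
This is possible by Proposition~\ref{prop:fernique}, since $\sigma$ is
continuous and positive on that interval.

Put $U_n(h):=\max_{0\le k\le2^n}|X(k2^{-n}h)|$. We show by induction on $n$ that
$\|U_n(h)\|_p\le K\sigma(h)$ for all $h\in J$. For $n=0$ the norm equals
$\kappa\sigma(h)$. For the inductive step, splitting $[0,h]$ at its midpoint
gives
\[
U_{n+1}(h)\le|X(h/2)|+\max(U,U'),
\]
where $U:=U_n(h/2)$ and $U'$ is the same functional of $X(h/2+\cdot)-X(h/2)$.
These two variables have the same law, and $\max(U,U')^p\le U^p+U'^p$. Moreover
$\|U\|_p\le K\sigma(h/2)$, by the induction hypothesis if $h/2\in J$ and by
\eqref{eq:base} otherwise. Using \eqref{eq:half},
\[
\|U_{n+1}(h)\|_p\le(\kappa+2^{1/p}K)\,\sigma(h/2)
\le(\kappa+\theta K)\,\sigma(h)\le K\sigma(h).
\]
Since the paths are continuous, $U_n(h)\uparrow M_X(h)$, and monotone
convergence completes the proof.
\end{proof}

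The second lemma needs neither Gaussianity nor regular variation.

\begin{lem}\label{lem:past}
Let $Y$ be a continuous process with stationary increments and $Y(0)=0$, and let
$L>0$. Outside an event of probability at most $4\,\ee M_Y(L)/L$, the process
$Q_Y^{(1)}$ is finite and equals $\Phi_L(Y)$ on all of $[0,\infty)$.
\end{lem}

\begin{proof}
We may assume that $\ee M_Y(L)<\infty$. Let $\xi_k$, $k\ge1$, be the oscillation
(maximum minus minimum) of $Y$ on $[-kL,-(k-1)L]$. This is a nonnegative
stationary sequence with $\ee\xi_1\le2\,\ee M_Y(L)$. Put
$S_n:=\xi_1+\dots+\xi_n$, $S_0:=0$, $a:=L/2$, and
\[
A:=\{S_n>na\text{ for some }n\ge1\}.
\]
Given $s<-L$, let $n:=\lceil|s|/L\rceil\ge2$. Outside $A$,
\[
|Y(s)|\le S_n\le nL/2\le(n-1)L\le|s|,
\]
so that $s-Y(s)\le0$. The value $0$ is already attained at $s=0$. Hence, outside
$A$, the times $s<-L$ can be omitted from the supremum in \eqref{eq:rep} for
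every $t\ge0$; that is, $Q_Y^{(1)}=\Phi_L(Y)$.

It remains to show that $a\,\pp(A)\le\ee\xi_1$, which is the maximal ergodic
inequality. Following \cite{Garsia65}, let $W_n:=\max_{0\le k\le n}(S_k-ka)$,
and define $W_n'$ in the same way from $\xi_2,\xi_3,\dots$. If $W_n>0$, the
maximum is attained at some $k\ge1$, and so $W_n\le\xi_1-a+W_n'$. As $\xi_1$ and
$W_n'$ are nonnegative, in all cases
\[
W_n+a\,\mathbf 1_{\{W_n>0\}}\le\xi_1+W_n'.
\]
Since $\ee W_n=\ee W_n'<\infty$, we get $a\,\pp(W_n>0)\le\ee\xi_1$. Now let
$n\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm:HT} and \ref{thm:LT}}]
Limits in $c$ are taken as $c\to0$ in heavy traffic and as $c\to\infty$ in light
traffic. Let $X^{(c)}(t):=X(\delta(c)t)/\sigma(\delta(c))$, a process with
stationary increments. By \eqref{eq:delta},
\[
\frac{Q_X^{(c)}(\delta(c)\,\cdot)}{\sigma(\delta(c))}=Q^{(1)}_{X^{(c)}}(\cdot).
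\]
For each fixed $t>0$, \eqref{eq:deltalim} shows that eventually
$\delta(c)t\in J$. Therefore Lemma~\ref{lem:bisect} gives
\begin{equation}\label{eq:key}
\limsup_c\|M_{X^{(c)}}(t)\|_p
\le K\lim_c\frac{\sigma(\delta(c)t)}{\sigma(\delta(c))}=Kt^H,\qquad t>0.
\end{equation}
We use this for small $t$ in Step 1 and for large $t$ in Step 2.

\medskip

\emph{Step 1: Convergence of the input.} By \eqref{eq:cov} and regular
variation, the covariances of $X^{(c)}$ converge to those of $B_H$, and hence so
do the finite-dimensional distributions. Cut $[-T,T]$ into $n$ intervals of
length $\zeta=2T/n$. Two points at distance at most $\zeta$ lie in the same
interval or in adjacent ones. So if $w_T(X^{(c)},\zeta)\ge\eta$, then on some
interval $X^{(c)}$ moves at least $\eta/3$ away from its value at the left
endpoint. The union bound, Markov's inequality and \eqref{eq:key} give
\[
\limsup_c\pp\bigl(w_T(X^{(c)},2T/n)\ge\eta\bigr)
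\le n\,(3K/\eta)^p\,(2T/n)^{pH}.
\]
This tends to zero as $n\to\infty$, because $pH>1$. By
Proposition~\ref{prop:conv}, $X^{(c)}\dto B_H$ in $C(\rr)$.

\medskip

\emph{Step 2: Convergence of the workload.} Fix $L>0$. By Step 1, Fatou's lemma
and \eqref{eq:key},
\begin{equation}\label{eq:mean}
\ee M_{B_H}(L)\le\limsup_c\ee M_{X^{(c)}}(L)\le KL^H.
\end{equation}
Let $F:C[0,\infty)\to[0,1]$ be continuous. Applying Lemma~\ref{lem:past} to
$X^{(c)}$ and to $B_H$, we obtain
\begin{align*}
\bigl|\ee F\bigl(Q^{(1)}_{X^{(c)}}\bigr)-\ee F\bigl(Q^{(1)}_{B_H}\bigr)\bigr|
&\le\bigl|\ee F(\Phi_L(X^{(c)}))-\ee F(\Phi_L(B_H))\bigr|\\
&\quad+\frac4L\bigl(\ee M_{X^{(c)}}(L)+\ee M_{B_H}(L)\bigr).
\end{align*}
The first term on the right tends to zero by Step 1, since $F\circ\Phi_L$ is
bounded and continuous. By \eqref{eq:mean}, the upper limit of the left-hand
side is thus at most $8KL^{H-1}$. Since $L$ is arbitrary and $H<1$, it follows
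that $Q^{(1)}_{X^{(c)}}\dto Q^{(1)}_{B_H}$ in $C[0,\infty)$.

\medskip

\emph{Step 3: Finiteness.} Lemma~\ref{lem:past} and \eqref{eq:mean}, with
$L\to\infty$, also show that $Q^{(1)}_{B_H}$ is a.s.\ finite and that
$\pp(Q_X^{(c)}\equiv\infty)\to0$. Finally, assume {\bf RV}$_\infty$ and fix any
$c>0$. Since $Q_X^{(c)}=c\,Q^{(1)}_{X/c}$, the two lemmas give
\[
\pp\bigl(Q_X^{(c)}\equiv\infty\bigr)\le\frac{4K\sigma(L)}{cL},\qquad L\ge h_0,
\]
and the right-hand side tends to zero along $L=2^n$.
\end{proof}

\end{document}
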